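\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[An accuracy barrier for multi-level schemes]{An asymptotically sharp accuracy barrier for multi-level advection schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65M06, 65M12, 30B50}

\begin{document}

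\begin{abstract}
Take a stable finite difference scheme for the advection equation whose stencil has $R$ points upwind and $S$ points downwind of the characteristic through the point being updated. How large can its order $p$ be? The Jeltsch--Smit conjecture of 1985 predicts that $p\le 2\min\{R,S\}$, however many time levels are used. We prove its asymptotic form $p\le(2+o(1))\min\{R,S\}$ for explicit and implicit schemes on convex increasing stencils. The error term tends to zero as the stencil widens on both sides of the characteristic, uniformly in the number of time levels, and the constant $2$ is optimal. For rectangular stencils and a fixed Courant number we obtain $p\le 2m+O(m^{3/4}\log^{3/2}m)$, where $m=\min\{R,S\}$. We do not prove the inequality without an error term. Our main tool is a bound for the order of vanishing of a Dirichlet series whose argument is bounded on the imaginary axis.
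\end{abstract}

\maketitle

\section{Introduction}

An explicit scheme for the equation $u_t+cu_x=0$ that computes each new value from $n$ values at the previous time level can have order $n-1$. To be stable at this order, it must take about half of these values from each side of the characteristic. Strang~\cite{S} proved that such balanced schemes are stable. Iserles~\cite{I} (for semidiscretizations) and Iserles and Strang~\cite{IS} proved that the order of a stable scheme is limited by the side that has fewer points.

For an arbitrary number $k+1\ge2$ of time levels, we fix the Courant number $\mu=c\,\Delta t/\Delta x$ and a finite \emph{stencil} $\A\subset\{0,\dots,k\}\times\Z$. A scheme on $\A$ and its \emph{symbol} are
\begin{equation}\label{eq:scheme}
\sum_{(l,j)\in\A}\alpha_{lj}\,u^{n-l}_{i+j}=0,
\qquad
P(z,y)=\sum_{(l,j)\in\A}\alpha_{lj}\,z^jy^l .
\end{equation}
The coefficients may be complex, and some of them may vanish. The scheme has \emph{order} $p$ if the function
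\begin{equation}\label{eq:E}
P(e^{-s},e^{-\mu s})=\sum_{(l,j)\in\A}\alpha_{lj}\,e^{t(l,j)s},
\qquad t(l,j)=-j-\mu l,
\end{equation}
has a zero of multiplicity $p+1\ge1$ at $s=0$. We exclude throughout the exact schemes, for which \eqref{eq:E} vanishes identically. They exist only for rational $\mu$. We call the scheme \emph{stable} if:
\begin{itemize}
\item[(S1)] $P(z,0)$ has no zero on the circle $|z|=1$ and has winding number $0$ along it;
\item[(S2)] $P(z,y)\ne0$ whenever $|z|=1$ and $|y|<1$;
\item[(S3)] $y=1$ is a simple root of $P(1,y)$.
\end{itemize}
Condition (S1) says that the new level can be solved for, and it normalizes the indices so that the update point is $(l,j)=(0,0)$. Condition (S2) is von Neumann's, and (S3) is part of the usual root condition.

The characteristic through the update point is the line $t(l,j)=0$. Let $R$ and $S$ be the numbers of points of $\A$ with $t>0$ and with $t<0$. For $\mu>0$ these are the upwind and the downwind points. The Jeltsch--Smit conjecture (see \cite{J,JS} and the formulation in~\cite{JRS}) asserts that a stable scheme satisfies
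\begin{equation}\label{eq:conj}
p\le 2\min\{R,S\}.
\end{equation}

For two time levels, \eqref{eq:conj} is a theorem~\cite{IS,JS}. For three levels, Jeltsch, Renaut and Smit~\cite{JRS} proved it for a class of schemes of maximal accuracy, using order stars on the Riemann surface $P=0$. The extension of their proof to all schemes depends on a further conjecture about the geometry of the order star. Jeltsch and Kiani~\cite{JK} analyzed a family of schemes with many levels that are one cell wide. For the stability of Strang's schemes see also~\cite{D}, and for a recent barrier for Hermite-type discretizations see~\cite{Z}. We know of no published bound of the conjectured size for wide stencils with an unrestricted number of levels.

\medskip

We work with the following stencils.

\begin{definition}\label{def:convex}
A stencil is \emph{convex increasing} if it has the form
\[
\A=\{(l,j)\in\Z^2:\ 0\le l\le k,\ -r_l\le j\le r'_l\},
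\]
where $(r_l)$ and $(r'_l)$ are non-negative, non-decreasing and concave sequences of real numbers. For $\mu>0$, its \emph{reach} is
\[
\omega=\frac{\min\big\{\max_l\,(r_l-\mu l),\ \max_l\,(r'_l+\mu l)\big\}}{\max\{1,\mu\}} .
\]
\end{definition}

Rectangles are convex increasing, and so are the triangles and trapezoids that arise as numerical domains of dependence. For $\mu\le1$, the reach is the number of cells by which the stencil extends beyond the characteristic on its narrower side. The case $\mu<0$ reduces to $\mu>0$ by reflection.

Our main result, Theorem~\ref{th:convex}, states that a stable scheme on such a stencil satisfies
\[
p\le\big(2+C\,\omega^{-1/3}\log\omega\big)\min\{R,S\}
\]
as soon as $\omega\ge\omega_0$, where $C$ and $\omega_0$ are absolute constants. The constant $2$ cannot be lowered (Example~\ref{ex:sharp}). For rectangular stencils, Theorem~\ref{th:rect} gives
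\[
p\le 2m+O_\mu\big(m^{3/4}\log^{3/2}m\big),\qquad m=\min\{R,S\}\to\infty,
\]
with no hypothesis on the proportions of the rectangle. We also bound the order of schemes that extend a given number of cells upwind (Corollary~\ref{cor:cells}) and of schemes with several unknowns per cell (Corollary~\ref{cor:systems}).

These results determine the leading term of the barrier, but they fall short of the exact inequality \eqref{eq:conj}. We leave two questions open.

\begin{question}
Can the error terms in Theorems~\ref{th:convex} and~\ref{th:rect} be removed?
\end{question}

\begin{question}
For fixed irrational $\mu\in(0,1)$, is the bound $(1+o(1))\,r^2/\mu$ of Corollary~\ref{cor:cells} attained as $r\to\infty$?
\end{question}

Let us describe the idea behind the proof. The Laplace transform of \eqref{eq:E} is the rational function $\sum\alpha_{lj}/(x-t(l,j))$. It has at most $R$ poles in the right half-plane and a zero of order $p+2$ at infinity. If \eqref{eq:E} had non-negative real part on the imaginary axis, the transform would not wind along that axis, and the argument principle would give $p\le 2R+O(1)$. Stability yields only a bound for the \emph{argument} of \eqref{eq:E}, and only after a Wiener--Hopf factor has been removed. We show in Section~\ref{sec:tools} that this weaker property still controls the modulus of the transform. In Section~\ref{sec:bound} we use the maximum principle in place of the argument principle. Section~\ref{sec:factor} contains the factorizations of the symbol, and Section~\ref{sec:barriers} the barriers. Wiener--Hopf factorization and Peano kernels are classical, and we prove the estimates for them that we need.

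\section{Sectorial Dirichlet series}\label{sec:tools}

This section introduces the series that we study and estimates their Laplace transforms. We write $s=\sigma+i\xi$. Here and in Section~\ref{sec:bound}, $w\ge1$ is an integer, $L\ge2$ is a real number, and
\[
b=2w+2 .
\]
The notation $X\lesssim Y$ means that $X\le L^{Cw}\,Y$ for an absolute constant $C$.

\begin{definition}\label{def:sectorial}
A \emph{comb} of type $(w,L)$ is a family of at most $w$ progressions $\Lambda_\nu=\{L_\nu,L_\nu-1,L_\nu-2,\dots\}$ with $L_\nu\le L$. We put
\[
\Lambda=\bigcup_\nu\Lambda_\nu,\qquad N=\sum_\nu\#\big(\Lambda_\nu\cap(0,\infty)\big).
\]
A series $E(s)=\sum_{t\in\Lambda}c_te^{ts}$, not identically zero, is \emph{sectorial} on this comb if there are series $E_n(s)=\sum_{t\in\Lambda}c_{n,t}e^{ts}$ with $\sum_t|c_{n,t}|<\infty$ such that:
\begin{itemize}
\item the $c_{n,t}$ are bounded uniformly in $n$ and $t$, and $c_{n,t}\to c_t$ for every $t$;
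\item $E_n(i\xi)=\exp g_n(\xi)$ for $\xi\in\R$, where $g_n(\xi)=\sum_\tau\gamma_{n,\tau}e^{i\tau\xi}$ is an absolutely convergent series with real frequencies and $|\Im g_n|\le\pi w/2$.
\end{itemize}
\end{definition}

The series $E$ converges for $\sigma>0$, and $E_n\to E$ locally uniformly there. For the rest of the section, $E$ is sectorial and $p\ge0$ is an integer such that
\begin{equation}\label{eq:vanish}
E(\sigma)=O(\sigma^{p+1})\qquad(\sigma\to0^+).
\end{equation}

We first remove the argument of $E$ by means of a multiplier of moderate growth.

\begin{lemma}\label{lem:positive}
There is a zero-free holomorphic function $U$ on $\sigma>0$ with
\begin{equation}\label{eq:U}
|U(s)|^{\pm1}\le\Big(\frac{|s+w|^2}{w\sigma}\Big)^{w}
\end{equation}
such that $\Phi=UE$ extends to an entire function. This function is non-negative on the imaginary axis, vanishes at $0$ to order at least $p+1-w$, and satisfies
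\begin{equation}\label{eq:Phi}
\Phi(s)=O\big((1+|s|)^{2w+1}e^{L|\sigma|}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\ge0$ put
\[
h_n(s)=e_n-i\Im\gamma_{n,0}+\sum_{\tau<0}\big(\overline{\gamma_{n,-\tau}}-\gamma_{n,\tau}\big)e^{\tau s},
\]
where the real constant $e_n$ is chosen so that $\Re h_n(w)=0$. Then $g_n(\xi)+h_n(i\xi)$ is real. Hence $|\Im h_n|\le\pi w/2$ on the imaginary axis, and therefore in the half-plane, because $h_n$ is bounded.

Each of the functions $F=\exp(\pm h_n/w)$ has non-negative real part and satisfies $|F(w)|=1$. By Schwarz's lemma, $F=(F(w)+\overline{F(w)}f)/(1-f)$ with $|f(s)|\le\varrho:=|s-w|/|s+w|$. Thus
\[
|F(s)|\le\frac{1+\varrho}{1-\varrho}=\frac{(|s+w|+|s-w|)^2}{4w\sigma}\le\frac{|s+w|^2}{w\sigma},
\]
so $U_n=\exp h_n$ satisfies \eqref{eq:U}.

The function $\Phi_n=U_nE_n$ is continuous on $\sigma\ge0$ and positive on the imaginary axis, so it extends by reflection to an entire function. Uniformly in $n$ we have $E_n(s)=O((1+1/\sigma)e^{L\sigma})$ for $\sigma>0$, and hence
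\[
\Phi_n(s)=O\big((1+|s|)^{2w+1}|\sigma|^{-w-1}e^{L|\sigma|}\big)\qquad(\sigma\ne0).
\]
On the circle $|s-i\xi_0|=2$ we have $|4+(s-i\xi_0)^2|=4|\sigma|$. Apply the maximum principle in this disc to $(4+(s-i\xi_0)^2)^{w+1}\Phi_n(s)$, and evaluate at $s=\sigma+i\xi_0$ with $|\sigma|\le1$. This shows that $\Phi_n$ satisfies \eqref{eq:Phi} uniformly in $n$.

By Montel's theorem, along a subsequence $U_n\to U$ on $\sigma>0$ and $\Phi_n\to\Phi$ on $\C$. The limits inherit \eqref{eq:U}, \eqref{eq:Phi} and the non-negativity on the axis. Finally, \eqref{eq:vanish} and \eqref{eq:U} give $\Phi(\sigma)=O(\sigma^{p+1-w})$ as $\sigma\to0^+$.
\end{proof}

For $F\in\{E,\Phi\}$ and an integer $j\ge b$, define the \emph{Peano kernel}
\begin{equation}\label{eq:K}
\K_j^F(t)=\frac1{2\pi i}\int_{\Re s=\sigma}F(s)\,e^{-ts}s^{-j-1}\,ds\qquad(t\in\R).
\end{equation}
The integral converges absolutely and does not depend on $\sigma>0$. Letting $\sigma\to\infty$, we see that it vanishes for $t>L$. Termwise integration gives $\K_j^E(t)=\sum_{u\in\Lambda}c_u(u-t)_+^j/j!$. We set
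\begin{equation}\label{eq:beta}
\beta_j=j!\,\sup_{t\ge0}|\K_j^E(t)|=\sup_{t\ge0}\Big|\sum_{u>t}c_u(u-t)^j\Big| .
\end{equation}
Only the positive frequencies of $E$ enter into $\beta_j$. The next lemma shows that these numbers nevertheless control the kernels on the whole line.

\begin{lemma}\label{lem:kernel}
If $j$ is odd and $b\le j\le p-w-b$, then
\[
|\K^E_{j+2b}(t)|\lesssim w^{-2b}\,(1+|t|)^{3w+2}\,\frac{\beta_j}{j!}\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:U}, the functions $U(s)^{\pm1}s^{-b}$ are $O(|s|^{-2})$ on every half-plane $\sigma\ge\sigma_0>0$. They are therefore Laplace transforms:
\[
\frac{U(s)^{\pm1}}{s^{b}}=\int_0^\infty\rho_\pm(\tau)e^{-\tau s}\,d\tau,
\qquad
\rho_\pm(\tau)=\frac1{2\pi i}\int_{\Re s=\sigma}\frac{U(s)^{\pm1}}{s^{b}}\,e^{\tau s}\,ds .
\]
On the line $\sigma=w/(1+\tau)$ we have $|s+w|\le2(1+\tau)|s|$ and $|e^{\tau s}|\le e^w$. So \eqref{eq:U} yields
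\[
|\rho_\pm(\tau)|\le e^w\Big(\frac{4(1+\tau)^3}{w^2}\Big)^w\frac{1+\tau}{2w}\lesssim w^{-b}(1+\tau)^{3w+1}.
\]
Since $\Phi=UE$ and $E=U^{-1}\Phi$, Fubini's theorem gives, for $t\le L$,
\begin{align*}
\K^\Phi_{j+b}(0)&=\int_0^L\rho_+(\tau)\,\K_j^E(\tau)\,d\tau,\\
\K^E_{j+2b}(t)&=\int_0^{L-t}\rho_-(\tau)\,\K^\Phi_{j+b}(t+\tau)\,d\tau .
\end{align*}

The function $\Phi(s)s^{-j-b-1}$ is entire, because $j+b+1\le p+1-w$. By \eqref{eq:Phi}, we may take $\sigma=0$ in the integral \eqref{eq:K} that defines $\K^\Phi_{j+b}$. As $j+b+1$ is even, $\Phi(i\xi)(i\xi)^{-j-b-1}$ has constant sign. It follows that
\[
|\K^\Phi_{j+b}(t)|\le|\K^\Phi_{j+b}(0)|\qquad(t\in\R).
\]
The lemma follows from this inequality, the two integral formulas and the bound for $\rho_\pm$.
\end{proof}

We now consider the Laplace transform
\[
\B(x)=\int_0^\infty E(\sigma)e^{-\sigma x}\,d\sigma
=\int_0^1E(\sigma)e^{-\sigma x}\,d\sigma+\sum_{t\in\Lambda}\frac{c_t\,e^{t-x}}{x-t}\qquad(\Re x>L).
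\]
The second expression continues $\B$ to a non-zero meromorphic function on $\C$. Its poles are simple and lie in $\Lambda$, and its residue at $t$ is $c_t$. Let $\delta(x)$ be the distance from $x$ to the half-line $(-\infty,L]$.

\begin{proposition}\label{prop:laplace}
If $j$ is odd and $b\le j\le\min\{3wL,\ p-w-b\}$, then
\[
|\B(x)|\lesssim\beta_j\,(1+|x|)^{3w+2}\,\delta(x)^{-j-2b-1}\qquad(x\notin(-\infty,L]).
\]
\end{proposition}

\begin{proof}
Put $m=j+2b$. Termwise integration gives $E(\sigma)=\sigma^{m+1}\int\K_m^E(t)e^{t\sigma}\,dt$ for $\sigma>0$. By Lemma~\ref{lem:kernel} and Fubini's theorem,
\[
\B(x)=(m+1)!\int_{-\infty}^L\frac{\K_m^E(t)}{(x-t)^{m+2}}\,dt .
\]
This holds for $\Re x>L$, and by analytic continuation whenever $\delta=\delta(x)>0$. For $t\le L$ we have $|x-t|\ge\delta$, and also $\delta\le|x|$. Hence $1+|t|\le|x-t|\,(1+2|x|)/\delta$. Moreover, $\int_{-\infty}^L|x-t|^{-2}dt\le\pi/\delta$. Since $m\ge3w+2$, we obtain
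\[
\int_{-\infty}^L\frac{(1+|t|)^{3w+2}}{|x-t|^{m+2}}\,dt\le\pi\,(1+2|x|)^{3w+2}\,\delta^{-m-1}.
\]
It remains to use Lemma~\ref{lem:kernel} and the estimate $(m+1)!/j!\le(8wL)^{2b+1}\lesssim w^{2b}$.
\end{proof}

\section{A bound for the order of vanishing}\label{sec:bound}

We prove in Theorem~\ref{th:main} that a sectorial series cannot vanish to order much larger than $2N$. The proof applies the maximum principle in the sector
\[
\Omega=\{x\in\C:\ \Re x\ge-1-\varepsilon|\Im x|\},\qquad 0<\varepsilon\le1,
\]
to the product of $\B$ and a polynomial that cancels its poles.

\subsection{A comparison polynomial}
Given positive integers $g$ and $I$, define
\begin{align*}
Q(x)&=(x+1)^{15w}\prod_{n=0}^I(x+2^n)^g\prod_t(x-t)(x+t+2),\\
M(\eta)&=\prod_{n=0}^I(\eta^2+4^n)^{g/2}\prod_t\big(\eta^2+(t+1)^2\big).
\end{align*}
In both formulas $t$ runs over the elements larger than $-1$ of each progression $\Lambda_\nu$ in turn. The degree $D$ of $Q$ satisfies
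\begin{equation}\label{eq:D}
D\le 2N+17w+(I+1)g .
\end{equation}

\begin{lemma}\label{lem:Q}
Let $\eta=|\Im x|>0$.
\begin{itemize}
\item[(i)] If $\Re x\ge0$, then $|Q(x)|\ge(1+\eta^2)^{15w/2}\,(1+2L/\eta)^{-3w}\,M(\eta)$.
\item[(ii)] If $x\in\partial\Omega$, then $|Q(x)|\le(2\eta)^{15w}e^{D\varepsilon^2}M(\eta)$. If moreover $\eta\le2^I$, this bound can be multiplied by $e^{-g\varepsilon/5}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $v=t+1\in(0,2L]$, so that $(x-t)(x+t+2)=(x+1)^2-v^2$.

(i) We have $|x+2^n|^2\ge\eta^2+4^n$ for all $n\ge0$. It is thus enough to show that, for each progression,
\begin{equation}\label{eq:oneprog}
\prod_v|(x+1)^2-v^2|\ge\Big(\frac{\eta}{\eta+2L}\Big)^3\prod_v(\eta^2+v^2).
\end{equation}
The numbers $v$ coming from one progression are $\theta,\theta+1,\theta+2,\dots$, with $0<\theta\le1$. Let $d_1\le d_2\le\cdots$ be the distances from $\Re x+1$ to the points $\pm v$, and let $d^0_1\le d^0_2\le\cdots$ be the distances from $0$ to the same points. A closed interval of radius $\varrho$ contains at most $2\varrho+2$ of these points, so $d_m\ge(m-2)/2$. Also $d^0_m\le(m+1)/2$. Hence $d_{m+3}\ge d_m^0$.

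The two products in \eqref{eq:oneprog} equal $\prod|d_m+i\eta|$ and $\prod|d^0_m+i\eta|$. After we match $d_{m+3}$ with $d_m^0$, each product has the same number of unmatched factors, at most three. These are at least $\eta$ in the first product and at most $\eta+2L$ in the second. This proves \eqref{eq:oneprog}.

(ii) Now $x+1=-\varepsilon\eta\pm i\eta$, so $|x+1|\le2\eta$. The inequality of arithmetic and geometric means gives
\[
|(x+1)^2-v^2|\le v^2+(1+\varepsilon^2)\eta^2\le e^{\varepsilon^2}(\eta^2+v^2).
\]
Furthermore,
\[
|x+2^n|^2=(1+\varepsilon^2)\eta^2+(2^n-1)^2-2(2^n-1)\varepsilon\eta\le e^{\varepsilon^2}(\eta^2+4^n).
\]
This proves the first bound. For the second, it suffices to find one $n\le I$ with
\[
|x+2^n|^2\le(1+\varepsilon^2-2\varepsilon/5)(\eta^2+4^n).
\]
If $\eta\le1$ we take $n=0$, since $\eta^2\le(\eta^2+1)/2$. Otherwise we take $n\ge1$ with $2^{n-1}<\eta\le2^n$, for which $2(2^n-1)\eta\ge2^n\eta\ge\frac25(\eta^2+4^n)$.
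\end{proof}

\subsection{The main estimate}
From now on we abbreviate
\[
\chi(L)=\sqrt L\,(\log L)^{3/2}.
\]

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. If $E$ is sectorial on a comb of type $(w,L)$ and $E(\sigma)=O(\sigma^{p+1})$ as $\sigma\to0^+$, then
\[
p\le 2N+Cw\,\chi(L).
\]
\end{theorem}

\begin{proof}
Let $A\ge1$ be an absolute constant, to be chosen at the end. Put
\[
\varepsilon=\sqrt{\frac{\log L}{L}},\qquad g=2\big\lceil Aw\sqrt{L\log L}\,\big\rceil,\qquad I=\lceil2\log_2L\rceil,\qquad Y=2^I,
\]
and let $J$ be the odd integer in $\{D+g,\,D+g+1\}$. A comb of type $(w,L)$ is also of type $(w,L')$ for $L'\ge L$, so we may assume that $L$ is large in terms of $A$. By \eqref{eq:D} and the bound $N\le w(L+1)$, we then have
\begin{equation}\label{eq:large}
J\le3wL,\qquad g\ge20w,\qquad 9JL/g\le L^2\le Y\le2L^2 .
\end{equation}
We claim that $p<J+w+b$. In view of \eqref{eq:D}, this implies the theorem.

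Suppose instead that $p\ge J+w+b$. Then Proposition~\ref{prop:laplace} applies to every odd $j\in[b,J]$. All the implied constants below are independent of $A$.

The function $G=\B Q$ is holomorphic on a neighborhood of $\Omega$ and vanishes at the vertex $-1$. Proposition~\ref{prop:laplace} with $j=J$ shows that it tends to $0$ at infinity in $\Omega$. By the maximum principle,
\begin{equation}\label{eq:Gamma}
|G|\le\Gamma:=\max_{\partial\Omega}|G|\quad\text{on }\Omega,\qquad 0<\Gamma<\infty .
\end{equation}
Choose $x_0\in\partial\Omega$ with $|G(x_0)|=\Gamma$, and let $\eta_0=|\Im x_0|>0$.

As a function of $\log\eta$, $\log M(\eta)$ is convex with slopes in $[0,D-15w]$. Let $\kappa$ be its slope at $\eta_0$, so that
\begin{equation}\label{eq:tangent}
M(\eta)\ge M(\eta_0)\,(\eta/\eta_0)^\kappa\qquad(\eta>0).
\end{equation}
Let $j$ be the odd integer with $4w\le j-\kappa<4w+2$. Then $b\le j\le D-2$.

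We first estimate $\beta_j$. For $t\ge0$ with $t\notin\Lambda$, the sum in \eqref{eq:beta} is the sum of the residues of $\B(x)(x-t)^j$ in the half-plane $\Re x>t$. By \eqref{eq:Gamma}, this function is $O(|x|^{-2})$ there. The sum is therefore at most $\frac1{2\pi}\int_\R|\B(t+i\eta)|\,|\eta|^j\,d\eta$ in absolute value. Since the sum is continuous in $t$, it follows from \eqref{eq:Gamma}, Lemma~\ref{lem:Q}(i) and \eqref{eq:tangent} that
\begin{equation}\label{eq:betabound}
\beta_j\le\frac{\Gamma\,\eta_0^\kappa}{M(\eta_0)}\int_0^\infty\frac{\eta^{j-\kappa-3w}\,(\eta+2L)^{3w}}{(1+\eta^2)^{15w/2}}\,d\eta\lesssim\frac{\Gamma\,\eta_0^\kappa}{M(\eta_0)} .
\end{equation}

We now use this to estimate $G(x_0)$. Note that $\delta(x_0)=\eta_0$ and $1+|x_0|\le2(1+\eta_0)$. Note also that $e^{D\varepsilon^2}\le L^{3w}$, and that the number
\[
\vartheta=15w-(j-\kappa)-2b-1
\]
lies in $[0,15w]$.

Assume first that $\eta_0\le Y$. Proposition~\ref{prop:laplace}, Lemma~\ref{lem:Q}(ii) and \eqref{eq:betabound} give
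\[
\Gamma=|\B(x_0)Q(x_0)|\lesssim\Gamma\,(1+\eta_0)^{3w+2}\,\eta_0^{\vartheta}\,e^{-g\varepsilon/5}\lesssim\Gamma\,e^{-g\varepsilon/5}.
\]

Assume next that $\eta_0>Y$. We use the index $j+g$, which is odd and at most $J$. For $0\le t\le L$ we have
\[
\K^E_{j+g}(t)=\int_t^L\K_j^E(\tau)\,\frac{(\tau-t)^{g-1}}{(g-1)!}\,d\tau ,
\]
and so, by \eqref{eq:large},
\[
\beta_{j+g}\le\binom{j+g}{g}L^g\beta_j\le\Big(\frac{3JL}{g}\Big)^g\beta_j\le\Big(\frac Y3\Big)^g\beta_j .
\]
The same three estimates, together with $g\ge20w$, now give
\[
\Gamma\lesssim\Gamma\,\eta_0^{20w}\Big(\frac{Y}{3\eta_0}\Big)^g\le\Gamma\,Y^{20w}\,3^{-g}\lesssim\Gamma\,e^{-g\varepsilon/5}.
\]

In both cases $1\le L^{C_0w}e^{-g\varepsilon/5}\le L^{(C_0-2A/5)w}$, with an absolute constant $C_0$ that does not depend on $A$. Choosing $A>5C_0/2$ gives a contradiction.
\end{proof}

\section{Factorizations of stable symbols}\label{sec:factor}

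In this section we derive sectorial series from a stable scheme in two ways. In the first, the progressions of the comb correspond to the time levels. In the second, they correspond to lattice lines that cross the levels, and the number of levels plays no role. The Courant number $\mu$ may be any real number.

\begin{proposition}\label{prop:levels}
Consider a scheme of order $p$ that satisfies {\rm (S1)} and {\rm (S2)}, and whose stencil is contained in
\[
\Sigma=\{(l,j)\in\Z^2:\ 0\le l\le k,\ j\ge-r_l\}
\]
for some real numbers $r_0,\dots,r_k$. Let $N$ be the number of points of $\Sigma$ with $t>0$, and let $L\ge2$ be such that $t\le L$ on $\Sigma$. Then
\[
p\le2N+C(k+1)\chi(L),
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
By (S1), we have $P(z,0)=\exp\sum_{m\in\Z}\gamma_mz^m$ near the unit circle. The function
\[
f(z)=\exp\Big(-i\Im\gamma_0+\sum_{m>0}(\overline{\gamma_{-m}}-\gamma_m)z^m\Big)
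\]
is holomorphic and zero-free near the closed unit disc, and $f(z)P(z,0)>0$ for $|z|=1$. By (S2), for $|z|=1$ we can write $P(z,y)=P(z,0)\prod_{\nu=1}^k(1-\zeta_\nu y)$ with $|\zeta_\nu|\le1$. Hence, on $\{|z|=1,\ |y|<1\}$, the continuous logarithm of $fP$ that is real at $y=0$ has imaginary part at most $\pi k/2$ in absolute value. It is real-analytic, so its Fourier series converges absolutely on each torus $|z|=1$, $|y|=\varrho<1$.

Let $\varrho_n\uparrow1$ and $E_n(s)=f(e^{-s})P(e^{-s},\varrho_ne^{-\mu s})$. The series $fP$ is supported in $\Sigma$, and $t$ maps each of the $k+1$ rows of $\Sigma$ onto a progression as in Definition~\ref{def:sectorial}. So the $E_n$ show that $f(e^{-s})P(e^{-s},e^{-\mu s})$ is sectorial on a comb of type $(k+1,L)$. Now apply Theorem~\ref{th:main}.
\end{proof}

For the second factorization, fix a fraction $a/q<\mu$ in lowest terms, with $q\ge1$. Put
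\[
h=q\mu-a>0,\qquad\psi(l,j)=qj+al,\qquad\mathcal C=\{(l,j)\in\Z^2:\ l\ge0,\ \psi\ge0\}.
\]

\begin{proposition}\label{prop:slanted}
Let $w\ge1$ be an integer, and let $\Sigma\subset\Z^2\cap\{l\ge0,\ \psi\ge-w\}$ satisfy $(0,0)\in\Sigma$ and $\Sigma+\mathcal C\subset\Sigma$. Let $N$ be the number of points of $\Sigma$ with $t>0$, and let $L\ge2$ be such that $t\le hL$ on $\Sigma$. Then the order of every stable scheme with stencil in $\Sigma$ satisfies
\[
p\le2N+Cw\,\chi(L),
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
We may assume that $p\ge1$. By (S1) and (S2), $P$ has a continuous logarithm on $T=\{|z|=1,\ |y|<1\}$. This logarithm is real-analytic, and holomorphic in $y$. It therefore has an expansion $\sum_{l\ge0,\,j\in\Z}\gamma_{lj}z^jy^l$ that converges absolutely on $T$. Write
\[
P=P^-P^+,\qquad P^-=\exp\sum_{\psi<0}\gamma_{lj}z^jy^l,\qquad P^+=\exp\sum_{\psi\ge0}\gamma_{lj}z^jy^l .
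\]
The series $1/P^+$ is supported in $\mathcal C$. So $P^-=P/P^+$ is supported in $\Sigma\cap\{-w\le\psi\le0\}$.

Fix $(z,y)\in T$. Then $P^-(\zeta^{-q}z,\zeta^{-a}y)$ is a polynomial in $\zeta$ of degree at most $w$. It is also the exponential of a power series in $\zeta$ that has no constant term and converges absolutely for $|\zeta|\le1$. So it equals $\prod_{\nu=1}^w(1-\zeta_\nu\zeta)$ with $|\zeta_\nu|<1$. Setting $\zeta=1$, we find that on $T$
\begin{equation}\label{eq:Pminus}
\Big|\Im\sum_{\psi<0}\gamma_{lj}z^jy^l\Big|\le\frac{\pi w}2,\qquad|P^-|\le2^w .
\end{equation}
In particular, the coefficients of $P^-$ are bounded by $2^w$.

Let $Z=z^{-a}y^q$. Since $|z^jy^l|=|z|^{\psi/q}|Z|^{l/q}$, the series $P^-$ and $\log P^+$ converge absolutely on
\[
V=\{0<|z|\le1,\ 0<|Z|<1\}.
\]
Thus $P=P^-P^+$ and $P^+\neq0$ on $V$. The points $(e^{-s},e^{-\mu s})$ with $\sigma>0$ lie in $V$. It follows that $E^-(s)=P^-(e^{-s},e^{-\mu s})$ is not identically zero.

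A line $\psi=\text{const}$ that meets $\Sigma$ does so in a half-line of lattice points with step $(q,-a)$, and $t$ decreases by $h$ at each step. By \eqref{eq:Pminus}, the series $P^-(e^{-s/h},\varrho_ne^{-\mu s/h})$ with $\varrho_n\uparrow1$ show that $E^-(s/h)$ is sectorial on a comb of type $(w+1,L)$. The progressions of this comb have at most $N$ positive elements in total. By Theorem~\ref{th:main}, it remains to prove that $E^-(\sigma)=O(\sigma^{p+1})$.

Consider $F(\zeta,s)=P(\zeta^{-q}e^{-s},\zeta^{-a}e^{-\mu s})$. As $p\ge1$, we have $P_z+\mu P_y=0$ at $(1,1)$. Hence
\[
\partial_\zeta F(1,0)=-qP_z(1,1)-aP_y(1,1)=hP_y(1,1),
\]
which is non-zero by (S3). Since $F(1,s)=O(s^{p+1})$, the equation $F=0$ has a solution $\zeta(s)=1+O(s^{p+1})$. For small $\sigma>0$, the point $(\zeta(\sigma)^{-q}e^{-\sigma},\zeta(\sigma)^{-a}e^{-\mu\sigma})$ lies in $V$. So $\zeta(\sigma)$ is a root of the polynomial
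\[
\Pi_\sigma(\zeta)=P^-(\zeta^{-q}e^{-\sigma},\zeta^{-a}e^{-\mu\sigma}).
\]
This polynomial has degree at most $w$. By \eqref{eq:Pminus} it is bounded by $2^w$ on the circle $|\zeta|^q=e^{-\sigma}$, so its coefficients stay bounded as $\sigma\to0^+$. We conclude that $E^-(\sigma)=\Pi_\sigma(1)-\Pi_\sigma(\zeta(\sigma))=O(\sigma^{p+1})$.
\end{proof}

\section{Accuracy barriers}\label{sec:barriers}

We now prove the results announced in the Introduction. The reflection $(j,\mu)\mapsto(-j,-\mu)$ preserves stability and order, and it exchanges $R$ and $S$. We use it to transfer bounds from one side of the characteristic to the other. The letter $C$ denotes absolute constants.

\subsection{Convex stencils}
Let $\mu>0$ and let $\A$ be convex increasing. Extend $(r_l)$ to a piecewise linear function $r$ on $[0,k]$, and put
\[
\varphi(l)=r(l)-\mu l,\qquad d=\max\varphi,\qquad\ell=\max\{l\in[0,k]:\ \varphi(l)\ge0\}.
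\]
The function $\varphi$ is concave, and the upwind points of $\A$ are the lattice points with $0\le l\le k$ and $0<t\le\varphi(l)$. If $\ell=k$, the characteristic leaves the stencil through the oldest level. If $\ell<k$, it leaves through the upwind side, and $r(\ell)=\mu\ell$.

\begin{lemma}\label{lem:RS}
If $\ell<k$, then $R\le S$ and $d\le\mu\ell$.
\end{lemma}

\begin{proof}
For $l\le\ell$ we have $\varphi(l)\le r(l)\le r(\ell)=\mu\ell$, which is the second inequality. It also shows that an upwind point $(l,j)$ satisfies $-\lfloor\mu\ell\rfloor\le j<0$. Send this point to
\[
(l',j')=(\lceil\ell\rceil-l,\ -\lfloor\mu\ell\rfloor-j).
\]
Then $0\le l'\le k$, $j'\le0$ and $j'+\mu l'>0$. If $l'\le\ell$, then $j'>-\mu l'\ge-r(l')$. If $l'>\ell$, then $j'>-\mu\ell\ge-r(l')$. So $(l',j')$ is a downwind point of $\A$, and the map is injective.
\end{proof}

\begin{theorem}\label{th:convex}
There are absolute constants $C$ and $\omega_0$ such that, for every $\mu>0$, the order of every stable scheme on a convex increasing stencil of reach $\omega\ge\omega_0$ satisfies
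\[
p\le\big(2+C\,\omega^{-1/3}\log\omega\big)\min\{R,S\}.
\]
\end{theorem}

\begin{proof}
Put $\epsilon=\omega^{-1/3}\log\omega$. We take $\omega_0$ large, so that in particular $\epsilon\le1/2$ and
\begin{equation}\label{eq:chi}
\chi(L)/L\le\epsilon\qquad\text{for all }L\ge\epsilon\omega .
\end{equation}
Indeed, $\chi(L)/L$ decreases for $L\ge e^3$, and its value at $\epsilon\omega$ is at most $(\log\omega)^{3/2}/\sqrt{\epsilon\omega}=\epsilon$.

\smallskip
\emph{Case $\ell=k$.} Proposition~\ref{prop:levels} with $N=R$ and $L=d\ge\omega$ gives $p\le2R+C\epsilon(k+1)d$. By concavity,
\[
R\ge\sum_{l=0}^k(\varphi(l)-1)\ge kd/2-(k+1)\ge(k+1)d/8 .
\]
So $p\le(2+C\epsilon)R$. Since $r_l\ge\mu l$ for all $l$, extending the rows of $\A$ indefinitely in the upwind direction adds no downwind point. After reflection, the same argument applies to the concave sequence $r'_l+\mu l$, and it gives $p\le(2+C\epsilon)S$.

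\smallskip
\emph{Case $\ell<k$.} By Lemma~\ref{lem:RS}, we have $\min\{R,S\}=R$ and $\min\{d,\ell\}\ge\omega$. We will enlarge the upwind region slightly, so that it ends along a lattice direction of small denominator. Put
\[
\lambda_0=-\varphi'(\ell^+),\qquad\lambda_1=\min\Big\{\lambda_0,\ \frac d{\epsilon\ell}\Big\}.
\]
Since $\varphi$ is concave and $\varphi(\ell)=0$, we have $\lambda_0\ge\lambda_1\ge d/\ell$. Choose a fraction $a/q$ in lowest terms such that
\[
\lambda:=\mu-\frac aq\in[(1-\epsilon)\lambda_1,\ \lambda_1],\qquad 1\le q\le1+\frac1{\epsilon\lambda_1}.
\]
In the notation of Proposition~\ref{prop:slanted}, $h=q\lambda$ and $\psi=-q(t+\lambda l)$.

As $\lambda\le\lambda_0$, the concave function $\varphi(l)+\lambda l$ attains its maximum over $[0,k]$ at some $l_0\le\ell$. Define
\[
\tilde\varphi(l)=
\begin{cases}
\varphi(l),&0\le l\le l_0,\\
\varphi(l_0)-\lambda(l-l_0),&l\ge l_0,
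\end{cases}
\]
and let $\Sigma$ be the set of lattice points with $l\ge0$ and $t\le\tilde\varphi(l)$. This set contains $\A$, because $\tilde\varphi\ge\varphi$ on $[0,k]$. It satisfies $\Sigma+\mathcal C\subset\Sigma$, because $\tilde\varphi(l)+\lambda l$ is non-decreasing. On $\Sigma$ we have $t\le d$ and $-\psi\le q(d+\lambda\ell)\le2q\lambda_1\ell$. So Proposition~\ref{prop:slanted} applies with
\[
w=\lceil2q\lambda_1\ell\rceil\le3q\lambda_1\ell,\qquad L=\max\{d/h,\ \epsilon\omega\}.
\]
From $h\ge q\lambda_1/2$ we get $wd/h\le6d\ell$. From the bounds on $q$ and $\lambda_1$ we get $w\le3(d+\ell)/\epsilon\le6d\ell/(\epsilon\omega)$. Hence $wL\le6d\ell$, and \eqref{eq:chi} yields
\begin{equation}\label{eq:pN}
p\le2N+C\epsilon\,d\ell .
\end{equation}

It remains to compare $N$ with $R$. We claim that
\begin{equation}\label{eq:area}
\int_0^\infty\tilde\varphi_+-\int_0^\ell\varphi=\frac{\varphi(l_0)^2}{2\lambda}-\int_{l_0}^\ell\varphi\le\epsilon\,d\ell .
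\end{equation}
If $\lambda_1=d/(\epsilon\ell)$, this follows from $\varphi(l_0)\le d$ and $2\lambda\ge\lambda_1$. If $\lambda_1=\lambda_0$, we use that $\varphi$ has slope at least $-\lambda_0$ on $[l_0,\ell]$ and vanishes at $\ell$. This gives $\int_{l_0}^\ell\varphi\ge\varphi(l_0)^2/(2\lambda_0)$. The difference in \eqref{eq:area} is then at most $\frac{d^2}2(\frac1\lambda-\frac1{\lambda_0})\le\epsilon d^2/\lambda_0\le\epsilon d\ell$, as claimed.

The number of lattice points in a segment of a row differs from its length by at most $1$. The sum of a non-negative unimodal function over the integers differs from its integral by at most its maximum. Finally, $\tilde\varphi_+$ is supported in $[0,\ell+d/\lambda]\subset[0,3\ell]$. Therefore
\[
N\le\int_0^\infty\tilde\varphi_++d+3\ell+1,\qquad R\ge\int_0^\ell\varphi-d-\ell-1 .
\]
Since $\int_0^\ell\varphi\ge d\ell/2$ and $d+\ell\le2d\ell/\omega$, we obtain $R\ge d\ell/4$ and $N\le R+C\epsilon d\ell$. With \eqref{eq:pN}, this gives $p\le(2+C\epsilon)R$.
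\end{proof}

\begin{example}\label{ex:sharp}
Let $0<\mu<1$. Interpolation at the foot of the characteristic from the points $-r\le j\le r$ of the previous level gives a stable scheme of order $2r$ \cite{S,IS}. Its stencil is convex increasing with reach $r-\mu$, and $\min\{R,S\}=r$. So the constant $2$ in Theorem~\ref{th:convex} is optimal.
\end{example}

\subsection{Rectangular stencils and further consequences}
When the relevant side of the stencil is parallel to a coordinate axis, no enlargement is needed, and the error term improves.

\begin{corollary}\label{cor:cells}
Let $\mu>0$, let $r\ge1$ be an integer, and put $L=\max\{2,r/\mu\}$. A stable scheme whose stencil lies in $\{j\ge-r\}$ has order
\[
p\le2\sum_{i=1}^r\Big\lceil\frac i\mu\Big\rceil+Cr\,\chi(L),
\]
whatever the number of time levels and of downwind points. In particular, $p\le(1+o(1))\,r(r+1)/\mu$ as $r/\mu\to\infty$.
\end{corollary}

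\begin{proof}
Apply Proposition~\ref{prop:slanted} with $a=0$, $q=1$, $w=r$ and $\Sigma=\{l\ge0,\ j\ge-r\}$. The column $j=-i$ contains $\lceil i/\mu\rceil$ points with $t>0$.
\end{proof}

For $r=1$ and $\mu\to0$, this bound is asymptotically attained by the schemes of Jeltsch and Kiani~\cite{JK}, which have order $2k-1$ and are stable for $0<\mu<1/k$.

\begin{theorem}\label{th:rect}
For every $\mu>0$ there is a constant $C_\mu$ with the following property. Let $k\ge1$ and $r,r'\ge0$ be integers, let $\A=\{0,\dots,k\}\times\{-r,\dots,r'\}$, and put $m=\min\{R,S\}$. Then the order of every stable scheme on $\A$ satisfies
\[
p\le2m+C_\mu\,(m+2)^{3/4}\log^{3/2}(m+2).
\]
\end{theorem}

\begin{proof}
Suppose that $\mu k>r$. Then $m=R$ by Lemma~\ref{lem:RS}, and
\[
R=\sum_{i=1}^r\lceil i/\mu\rceil\ge r^2/(2\mu).
\]
The result follows from Corollary~\ref{cor:cells}, which we apply with $1$ in place of $r$ if $r=0$.

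Suppose now that $\mu k\le r$. Let $(N,d)$ be either of the pairs $(R,r)$ and $(S,r'+\mu k)$. As in the first case of the proof of Theorem~\ref{th:convex}, Proposition~\ref{prop:levels} gives
\[
p\le2N+C(k+1)\chi(\max\{2,d\}).
\]
We have $R=\sum_l\lceil r-\mu l\rceil$ and $S=\sum_l\lceil r'+\mu l\rceil$, so $(k+1)d\le2N$. We also have $d\ge\mu k$, so $(k+1)^2\le4N/\mu$ and $\max\{2,d\}\le C_\mu d$. Thus
\[
(k+1)\sqrt d=\sqrt{(k+1)d}\,\sqrt{k+1}\le C_\mu N^{3/4}.
\]
We conclude by choosing the pair with $N=m$.
\end{proof}

Our last application concerns one-step schemes
\[
\mathbf u_i^{n}=\sum_{j=-r}^{r'}A_j\,\mathbf u^{n-1}_{i+j},\qquad A_j\in\C^{k\times k},
\]
with $k$ unknowns per cell. Fully discrete explicit discontinuous Galerkin and lattice Boltzmann schemes have this form. Put $A(z)=\sum_jA_jz^j$ and $P(z,y)=\det(\mathrm{Id}-yA(z))$. We define the order $p$ by \eqref{eq:E}, again assuming that this function is not identically zero. If $A(e^{-s})$ has an eigenvalue $e^{\mu s}+O(s^{n+1})$, then $p\ge n$. So a bound for $p$ limits the accuracy of the dispersion relation.

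\begin{corollary}\label{cor:systems}
Assume that $A(z)$ has spectral radius at most $1$ for $|z|=1$, and that $d=\min\{r-\mu,\ r'+\mu\}$ is positive. Then
\[
p\le d\,k(k+1)+Ck\,\chi(\max\{2,dk\}).
\]
\end{corollary}

\begin{proof}
By reflection we may assume that $d=r-\mu$. The symbol $P$ satisfies (S1) and (S2), and its monomials $z^jy^l$ have $0\le l\le k$ and $j\ge-rl$. Apply Proposition~\ref{prop:levels} with $r_l=rl$, for which $N=\sum_{l=1}^k\lceil dl\rceil\le dk(k+1)/2+k$.
\end{proof}

\end{document}
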